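# A short proof of the Hyder–Wei theorem on non-radial solutions of Δ²u + u^(−q) = 0 in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyder and Wei proved that for every $q>1$ the equation $\Delta^2u+u^{-q}=0$ has positive non-radial solutions in $\mathbb R^3$ with prescribed anisotropic quadratic growth. We prove this theorem at full strength from one elementary inequality and the contraction principle. The same inequality shortens their construction of solutions with mixed linear and quadratic growth, and extends it from $q>7$ to the optimal range $q>2$.

## 1. Introduction

We consider classical solutions of
$$
\Delta^2u+u^{-q}=0,\qquad u>0\qquad\text{in }\mathbb R^3. \tag{1}
$$

### Known results

There is no solution for $0<q\le1$ [2]. For $q>1$, radial solutions and their growth were studied by McKenna and Reichel [8], Choi and Xu [2], Guerra [4], and Duoc and Ngô [3]. McKenna and Reichel asked whether non-radial solutions exist. Hyder and Wei answered this question as follows.

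**Theorem A** (Hyder–Wei [6, Theorem 1.2]). *Let $q>1$ and $0<\kappa_1<\kappa_2$. Then (1) has a non-radial solution with*
$$
\liminf_{|x|\to\infty}\frac{u(x)}{|x|^2}=\kappa_1,\qquad \limsup_{|x|\to\infty}\frac{u(x)}{|x|^2}=\kappa_2 .
$$

Their proof is the only one I know. It writes $u$ as a polynomial plus a potential with kernel $|x-y|-|y|$, and has five steps.

1. A term $\varepsilon|x|^4$ is added to the polynomial to make the integrals converge.
2. The integral operator is shown to be compact on a weighted space of even functions, and Schauder's theorem is applied.
3. Evenness and convexity show that the fixed point is nonnegative.
4. Second derivatives are estimated uniformly in $\varepsilon$, by splitting space into three regions and distinguishing $q>3/2$, $q=3/2$ and $q<3/2$.
5. A subsequential limit is taken as $\varepsilon\to0$.

### What is new

The main contribution is a proof that needs none of these steps. We subtract one more Taylor term from the kernel. This makes the kernel nonnegative and makes it decay in $y$. The problem then becomes a contraction on the whole positive cone of a weighted $L^1$ space, for every $q>1$. We obtain the following more precise statement.

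**Theorem 1.** *Let $q>1$, and let $Q$ be a quadratic form on $\mathbb R^3$ with $Q(x)\ge\kappa_1|x|^2$, where $\kappa_1>0$. Let $M>0$ be so large that $8(q-1)\kappa_1^2M^{q-1}>1$. Then (1) has a smooth solution with*
$$
u(0)=M,\qquad u\ge M+Q,\qquad u(x)=Q(x)+o(|x|^2)\quad\text{as }|x|\to\infty .
$$

Theorem A follows by taking $Q=\kappa_1x_1^2+\kappa_2(x_2^2+x_3^2)$. The solution is not radial about any point $a$, because $u(a+te_i)/t^2\to\kappa_i$ as $t\to\infty$ for $i=1,2$. As in [6], it satisfies $u^{-q}\in L^1(\mathbb R^3)$ when $q>3/2$.

Section 2 contains the entire proof. Sections 3 and 4 are a supplement on the second existence theorem of Hyder and Wei [6, Theorem 1.3]. They used a Pohozaev identity to construct solutions satisfying (2) below for $q>7$. We avoid that identity and find the exact range of $q$, which appears to be new.

**Theorem 2.** *Let $q>1$ and $\kappa>0$. Equation (1) has a solution with*
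$$
\liminf_{|x|\to\infty}\frac{u(x)}{|x|}\in(0,\infty),\qquad \limsup_{|x|\to\infty}\frac{u(x)}{|x|^2}=\kappa \tag{2}
$$
*if and only if $q>2$. For $q>2$ there is a non-radial such solution.*

### Sources of the ideas

The ansatz "polynomial plus potential" is taken from [6], and has precedents for the $Q$-curvature equation in [1, 9]. Subtracting a Taylor polynomial from a fundamental solution is a classical device of potential theory; see [5, Chapter 4]. Fixed point constructions of radial entire solutions of polyharmonic equations appear in [7]. In Section 3 we also borrow from [6] the convexity of the potential, and the idea of bounding it below by the contribution of the unit ball.

## 2. Proof of Theorem 1

Let $X=L^1(\mathbb R^3,|y|^{-1}dy)$, with norm $\|f\|=\int|f(y)|\,|y|^{-1}dy$. Its closed subset $X_+=\{f\in X:f\ge0\}$ is a complete metric space.

**Step 1. The kernel.** For $y\neq0$ put
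$$
K(x,y)=|x-y|-|y|+\frac{x\cdot y}{|y|}.
$$
Then
$$
0\le K(x,y)\le\min\Big\{2|x|,\ \frac{|x|^2}{2|y|}\Big\}. \tag{3}
$$
The bound $2|x|$ follows from the triangle inequality. The other two bounds are rearrangements of
$$
(y-x)\cdot y\ \le\ |y-x|\,|y|\ \le\ \tfrac12\big(|y-x|^2+|y|^2\big).
$$

For $f\in X$ define
$$
Gf(x)=\frac1{8\pi}\int_{\mathbb R^3}K(x,y)f(y)\,dy .
$$
By (3), $Gf\ge0$ when $f\ge0$, and in general
$$
|Gf(x)|\le\frac{\|f\|}{16\pi}\,|x|^2. \tag{4}
$$
By dominated convergence, $Gf$ is continuous. Moreover, $K(x,y)/|x|^2$ is at most $1/(2|y|)$ and tends to $0$ as $|x|\to\infty$. So dominated convergence also gives
$$
Gf(x)=o(|x|^2)\qquad\text{as }|x|\to\infty. \tag{5}
$$
Finally, $\Delta^2|x|=\Delta(2/|x|)=-8\pi\delta_0$, and $K(x,y)-|x-y|$ is affine in $x$. By Fubini's theorem, which (3) justifies,
$$
\Delta^2Gf=-f\qquad\text{in the sense of distributions.} \tag{6}
$$

**Step 2. The contraction.** For $f\in X_+$ put
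$$
\Phi f=(M+Q+Gf)^{-q}. \tag{7}
$$
Then $0<\Phi f\le(M+\kappa_1|x|^2)^{-q}$, and the last function lies in $X$ because $q>1$. Thus $\Phi$ maps $X_+$ into itself. For $f,g\in X_+$, the mean value theorem and (4) give
$$
\|\Phi f-\Phi g\|\le\frac{q\,\|f-g\|}{16\pi}\int_{\mathbb R^3}\frac{|x|\,dx}{(M+\kappa_1|x|^2)^{q+1}}
=\frac{\|f-g\|}{8(q-1)\kappa_1^2M^{q-1}}.
$$
Here we substituted $s=\kappa_1|x|^2$ and used $\int_0^\infty s(M+s)^{-q-1}ds=\frac{M^{1-q}}{q(q-1)}$. By the choice of $M$, the map $\Phi$ is a contraction. Hence it has a fixed point $f\in X_+$.

**Step 3. The solution.** Put $u=M+Q+Gf$, so that $f=u^{-q}$. By Step 1, $u$ is continuous, $u(0)=M$, $u\ge M+Q$ and $u=Q+o(|x|^2)$. Also $\Delta^2u=-u^{-q}$ in the sense of distributions.

For smoothness, recall that $\Delta w\in C^k$ implies $w\in C^{k+1}$ for every distribution $w$ and integer $k\ge0$. (Locally, $w$ is a harmonic function plus the Newtonian potential of a compactly supported $C^k$ function.) Applying this twice shows that $u\in C^k$ implies $u\in C^{k+2}$. So $u$ is smooth. ∎

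This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Mixed growth: existence for q > 2

When $Q$ is degenerate, $(M+Q)^{-q}$ is not in $X$, and the potential must supply the missing growth. We use Schauder's theorem in the following form: *a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.*

The next proposition also removes the restriction on $M$ in Theorem 1.

**Proposition 3.** *Let $q>1$ and $M>0$, and let $Q\ge0$ be a quadratic form of rank at least two. Then (1) has a smooth solution $u=M+Q+Gf$, where $f=u^{-q}\in X_+$, such that $u(x)\ge c|x|$ for some $c>0$.*

*Proof.* Write $P=M+Q$ and $x'=(x_2,x_3)$, and let $B$ be the closed unit ball. After a rotation, $P\ge c_0(1+|x'|^2)$ for some $c_0>0$. Fix $0<\theta<\min\{q-1,1/q\}$. Then
$$
g:=|x|^{-\theta}P^{\theta-q}\in X.
$$
Indeed, $|x|^{-1-\theta}$ is integrable on $B$. Outside $B$, the function $g/|x|$ is at most a constant times $(1+|x_1|)^{-1-\theta}(1+|x'|^2)^{\theta-q}$, which is integrable.

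For $A>0$ put $\delta=(2A)^{-q}$ and
$$
\mathcal C=\{f\in X:\ f\ge\delta\mathbf 1_B,\ \|f\|\le A\}.
$$
This set is closed and convex. Since $q\theta<1$, we can fix $A$ so large that
$$
\delta\mathbf 1_B\in\mathcal C,\qquad \max_BP\le A,\qquad \delta\le3M,\qquad 6^\theta(2A)^{q\theta}\|g\|\le A .
$$

We check that the map $\Phi$ of (7) preserves $\mathcal C$. Let $f\in\mathcal C$ and $u=P+Gf$. By (4), $u\le2A$ on $B$, so $\Phi f\ge\delta\mathbf 1_B$. The term $x\cdot y/|y|$ is odd in $y$, so
$$
u(x)\ge M+\frac{\delta}{8\pi}\int_B\big(|x-y|-|y|\big)\,dy\ge M+\frac\delta6(|x|-2)\ge\frac\delta6|x|. \tag{8}
$$
Together with $u\ge P$, this gives
$$
\Phi f=u^{-\theta}u^{\theta-q}\le(6/\delta)^\theta g=6^\theta(2A)^{q\theta}g. \tag{9}
$$
Hence $\|\Phi f\|\le A$, and $\Phi f\in\mathcal C$.

By (4), (9) and dominated convergence, $\Phi$ is continuous on $\mathcal C$. The functions $Gf$ with $f\in\mathcal C$ are locally uniformly bounded by (4), and they are convex because $K(\cdot,y)$ is convex. So they are locally equi-Lipschitz, and every sequence of them has a locally uniformly convergent subsequence. By (9) and dominated convergence, $\Phi(\mathcal C)$ is relatively compact in $X$.

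Schauder's theorem gives a fixed point. Step 3 of Section 2 and (8) finish the proof. ∎

*Proof of existence in Theorem 2.* Note that
$$
\int_0^\infty\!\!\int_{\mathbb R^2}\frac{dz\,dt}{(1+t+|z|^2)^q}=\frac{\pi}{q-1}\int_0^\infty\frac{dt}{(1+t)^{q-1}}
\quad\text{is finite if and only if }q>2. \tag{10}
$$
Let $q>2$, and apply Proposition 3 with $M=1$ and $Q=\kappa|x'|^2$. By (5), $u=Q+o(|x|^2)$. So $u$ is non-radial and $\limsup u/|x|^2=\kappa$.

The bounds $u\ge1+Q$ and $u\ge c|x|$ give $u\ge c'(1+|x_1|+|x'|^2)$ for some $c'>0$. By (10), $f=u^{-q}\in L^1(\mathbb R^3)$. Since $K\le2|x|$, we get
$$
u(te_1)\le1+\frac{|t|}{4\pi}\int_{\mathbb R^3}f .
$$
Therefore $c\le\liminf u/|x|<\infty$. ∎

## 4. Mixed growth: q > 2 is necessary

We first show that the operator $G$ represents every solution, with no assumption at infinity.

**Lemma 4.** *Let $u$ solve (1), and put $f=u^{-q}$. Then $f\in X_+$ and $u=h+Gf$, where $h$ is a convex polynomial of degree at most two. In particular, $u$ is convex and $u\le C(1+|x|^2)$.*

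*Proof.* As in Step 3, $u$ is smooth. A bar will denote the mean over the sphere $|x|=r$. In $\mathbb R^3$ we have $(r\bar u)''=r\,\overline{\Delta u}$, and hence $(r\bar u)''''=-r\bar f$. Taylor's formula gives Pizzetti's classical identity
$$
r\bar u(r)=u(0)\,r+\frac{\Delta u(0)}6\,r^3-\frac16\int_0^r(r-s)^3s\bar f(s)\,ds. \tag{11}
$$
The left side is positive. Dividing by $r^3$ and letting $r\to\infty$, we obtain by monotone convergence
$$
\|f\|=4\pi\int_0^\infty s\bar f(s)\,ds\le4\pi\Delta u(0).
$$

By (6), $h=u-Gf$ satisfies $\Delta^2h=0$. By (11), (4) and $|h|\le u+Gf$, we have $\int_{|x|<R}|h|=O(R^5)$ as $R\to\infty$. So $h$ is a tempered distribution whose Fourier transform is supported at the origin. It is therefore a polynomial, and the growth bound shows that its degree is at most two. Since $h>-Gf$, (5) shows that its quadratic part is nonnegative.

The last assertion follows from (4) and the convexity of $K(\cdot,y)$. ∎

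*Proof of necessity in Theorem 2.* Let $u$ solve (1) with $\liminf u/|x|<\infty$. Choose points $x_n$ with $|x_n|\to\infty$, $u(x_n)\le C|x_n|$ and $x_n/|x_n|\to e$. By convexity, $u(tx_n/|x_n|)\le u(0)+Ct$ for $0\le t\le|x_n|$. Letting $n\to\infty$ gives
$$
u(te)\le u(0)+Ct\qquad(t\ge0).
$$

The convex polynomial $h$ of Lemma 4 lies above an affine function. Hence $Gf(te)/t$ is bounded as $t\to\infty$. Since $0\le K(te,y)/t\to1+e\cdot y/|y|$, Fatou's lemma gives
$$
\int_{\{e\cdot y>0\}}u^{-q}\,dy\le\int_{\mathbb R^3}\Big(1+\frac{e\cdot y}{|y|}\Big)f(y)\,dy<\infty .
$$

On the other hand, for $t>0$ and $z\perp e$, Lemma 4 gives
$$
u(te+z)\le\tfrac12u(2te)+\tfrac12u(2z)\le C'(1+t+|z|^2).
$$
So the integral in (10) is finite, and $q>2$. ∎
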